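\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\title{Quasi-Galois points and the Hurwitz formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\begin{abstract}
Fukasawa, Miura and Takahashi proved that a smooth plane quartic has at most $21$ outer quasi-Galois points with group of order two, and that only the Klein quartic has $21$.
We give a short proof, which compares the Hurwitz formula with a count of the fixed points of involutions.
It uses neither the arrangement of the quasi-Galois points nor any classification of groups.
We also shorten the proof of their companion theorem on sextics.
\end{abstract}
\maketitle

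\section{Introduction}
The aim of this note is to give a short and self-contained proof of the characterization of the Klein quartic by its quasi-Galois points.

We work over an algebraically closed field $K$ of characteristic zero.
Let $C \subset \mathbb P^2$ be a smooth curve of degree $d \ge 4$.
For a point $P \in \mathbb P^2 \setminus C$, with projection $\pi_P: C \rightarrow \mathbb P^1$, put
$$ G[P]:=\{\tau \in {\rm Aut}(C) \ | \ \pi_P\circ\tau=\pi_P\}. $$
Generalizing Yoshihara's Galois points \cite{miura-yoshihara, yoshihara}, Fukasawa, Miura and Takahashi \cite{fmt} call $P$ {\it quasi-Galois} when this group is non-trivial.
As in their paper, $\delta'[n]$ (resp. $\delta'[\ge n]$) counts the points $P \notin C$ with $|G[P]|=n$ (resp. $|G[P]| \ge n$).

Among the thirteen theorems of \cite{fmt}, we take the main one to be \cite[Theorem 6.9]{fmt}.
It says that $\delta'[2] \le 21$ for $d=4$, with equality exactly when $C$ is projectively equivalent to
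$$ C_a: \ X^4+Y^4+Z^4+a(X^2Y^2+Y^2Z^2+Z^2X^2)=0, \qquad a^2+3a+18=0. $$
The original proof has eight preparatory statements.
They bound the number of quasi-Galois points on a line, separately for each way in which the line can meet $C$, and they rely on Yoshihara's theorem on Galois points and on a study of the Fermat curve.
The sequel \cite{fmt2} develops the study of arrangements and finds all possible values of $\delta'[2]$; see also \cite{miura-taki}.
Another route is to inspect the classification of automorphism groups of plane quartics (\cite[Section 6.5]{dolgachev}; the involutions are listed in \cite{badr-bars}), which moves the work into that classification.
As a bound for bielliptic involutions in genus three, the number $21$ is quoted as known in \cite{jpz, schweizer}.

We prove the theorem in Section 4 (Theorem \ref{quartic}).
The quasi-Galois points outside $C$ correspond to the involutions of $C$.
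Each involution fixes four points of $C$, and no two involutions fix the same point.
One linear combination of this count and the Hurwitz formula shows that a quartic with more than $15$ involutions has exactly $21$, and has an automorphism of order seven.
Such an automorphism determines the curve.
So the bound and the uniqueness come from the same inequality.
We also obtain, instead of quoting it, the fact that $C_a$ is the Klein quartic.
In Section 5, which is not needed for quartics, we treat the companion result \cite[Theorem 4.12]{fmt} on sextics (Theorem \ref{sextic}).

The tools are classical.
The estimate in Proposition \ref{gap} is modeled on Hurwitz's proof of the bound $84(g-1)$ \cite{hurwitz}, and counting fixed points orbit by orbit is standard (cf. \cite{macbeath}).
To our recollection, Bujalance and Gromadzki \cite{bujalance-gromadzki} bound the number of bielliptic involutions in low genus.
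We have not been able to compare their argument with ours, and we claim no priority for the bound.
The other borrowed steps are credited where they occur.
No result of \cite{fmt, fmt2} is assumed.

\section{Preliminaries}
Throughout, $F(X, Y, Z)$ denotes a form defining $C$.
For quartics, we quote only the following two facts (see \cite[Appendix A, 17 and 18]{acgh}, \cite[Chapter IV]{hartshorne} and \cite[Chapter III]{stichtenoth}).

\begin{fact} \label{linear}
The group $G:={\rm Aut}(C)$ is finite, and each of its elements extends uniquely to a linear transformation of $\mathbb P^2$.
\end{fact}

\begin{fact} \label{Hurwitz}
The stabilizer in $G$ of any point of $C$ is cyclic.
Let $h$ be the genus of $C/G$, and let $e_1 \le \dots \le e_r$ be the orders of the non-trivial stabilizers, one for each orbit.
Then
$$ d(d-3)=|G|\left(2h-2+\sum_{i=1}^r\left(1-\frac{1}{e_i}\right)\right). $$
\end{fact}

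We also check that the extremal curves are smooth.

\begin{lemma} \label{smooth}
For $n \ge 2$ and $a \ne -1, \pm 2$, the curve
$$ X^{2n}+Y^{2n}+Z^{2n}+a(X^nY^n+Y^nZ^n+Z^nX^n)=0 $$
is smooth.
\end{lemma}

\begin{proof}
The partial derivatives are $nX^{n-1}(2X^n+aY^n+aZ^n)$ and its two analogues.
At a singular point with exactly $k$ non-zero coordinates, the $n$-th powers of these coordinates solve a homogeneous $k \times k$ linear system.
Its determinant is $2$, $4-a^2$ or $2(2-a)^2(1+a)$ for $k=1, 2, 3$, and none of these is zero.
\end{proof}

\section{Fundamental results}
The two lemmas of this section are versions of \cite[Theorem 3.5 and Proposition 3.11]{fmt}.

\begin{lemma} \label{standard}
Let $P \notin C$ and $n=|G[P]| \ge 2$.
In suitable coordinates,
$$ P=(1:0:0), \quad G[P]=\{{\rm diag}(\zeta, 1, 1) \ | \ \zeta^n=1\}, \quad F \in K[X^n, Y, Z]. $$
In particular, $n$ divides $d$.
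The line $X=0$ meets $C$ in $d$ distinct points.
\end{lemma}

\begin{proof}
Take $P=(1:0:0)$ and write $F=X^d+F_1X^{d-1}+\dots+F_d$ with $F_i \in K[Y, Z]$.
Substituting $X-F_1/d$ for $X$, we arrange that $F_1=0$.
Let $\tau \in G[P]$ be given by linear forms $(A_1:A_2:A_3)$.
The quadratic form $ZA_2-YA_3$ vanishes on $C$, so it is zero.
Hence $\tau=(\zeta X+B(Y, Z):Y:Z)$.
The coefficient of $X^{d-1}$ in $\tau^*F$ is $d\zeta^{d-1}B$, so $B=0$, and $G[P]$ is as stated.
As $C$ is irreducible, $F_d \ne 0$.
Therefore $\tau^*F=F$ for all $\tau \in G[P]$, that is, $F \in K[X^n, Y, Z]$.
Finally, $\partial F/\partial X$ vanishes on $X=0$, so a multiple root of $F_d$ would be a singular point of $C$.
\end{proof}

We denote this line by $L_P$.
A non-trivial element of $G[P]$ has fixed locus $\{P\} \cup L_P$ in $\mathbb P^2$.
It therefore determines $P$, which we call its {\it center}.

\begin{lemma} \label{involution}
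If $d=4$, then $C$ has exactly $\delta'[\ge 2]$ involutions, and each of them fixes exactly four points of $C$.
\end{lemma}

\begin{proof}
By Lemma \ref{standard}, a non-trivial group $G[P]$ is cyclic of order two or four.
It contains one involution, whose fixed points on $C$ are the four points of $C \cap L_P$.
Conversely, any involution of $C$ is ${\rm diag}(-1, 1, 1)$ in some coordinates.
Then $F$ is even or odd in $X$, and it is even because $X$ does not divide $F$.
Thus $F=cX^4+F_2X^2+F_4$.
If $c=0$, then $P=(1:0:0)$ is a singular point.
So $P \notin C$, and the involution belongs to $G[P]$.
\end{proof}

\section{The number of quasi-Galois points for quartic curves}
Here $d=4$, and $N=\delta'[\ge 2]$ is the number of involutions of $C$.

\begin{proposition} \label{gap}
If $N>15$, then $(e_1, \ldots, e_r)=(2, 3, 7)$ and $N=21$.
\end{proposition}

\begin{proof}
Since stabilizers are cyclic, a point of $C$ is fixed by one involution if its stabilizer has even order, and by none otherwise.
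Lemma \ref{involution} and Fact \ref{Hurwitz} give
\begin{equation} \label{counts}
4N=|G|\sum_{e_i \text{ even}}\frac{1}{e_i}, \qquad 4=|G|\left(2h-2+\sum_i\left(1-\frac{1}{e_i}\right)\right).
\end{equation}
Subtracting the first equation from $15$ times the second, we obtain
$$ 4(15-N)=|G|\left(30h-30+\sum_i w(e_i)\right), $$
where $w(e)=15-16/e$ for even $e$, and $w(e)=15-15/e$ for odd $e$:
$$ \begin{array}{c|ccccc}
e & 2 & 3 & 4 & \ge 5 & \ge 8 \\ \hline
w(e) & 7 & 10 & 11 & \ge 12 & \ge 13
\end{array} $$
As $N>15$, we have $h=0$ and $\sum w(e_i)<30$.
By (\ref{counts}), we also have $\sum (1-1/e_i)>2$, which excludes $r \le 2$ and $(2, 2, 2, 2)$.
Every other list with $r \ge 4$ has $\sum w(e_i) \ge 7+7+7+10$.
So $r=3$.

Since $10+10+10=30$, we must have $e_1=2$, and then $1/e_2+1/e_3<1/2$.
If $e_2 \ge 4$, then $e_3 \ge 5$ and $\sum w(e_i) \ge 7+11+12=30$.
Hence $e_2=3$ and $e_3 \ge 7$, and $w(e_3)<13$ forces $e_3=7$.
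Now (\ref{counts}) gives $|G|=168$ and $N=21$.
\end{proof}

The next statement is classical (cf. \cite[Section 6.5]{dolgachev}).

\begin{proposition} \label{seven}
A smooth quartic with an automorphism of order seven is projectively equivalent to the Klein quartic $X^3Y+Y^3Z+Z^3X=0$.
\end{proposition}

\begin{proof}
Write the automorphism as ${\rm diag}(\zeta^{m_1}, \zeta^{m_2}, \zeta^{m_3})$ in coordinates $X_1, X_2, X_3$, where $\zeta$ has order seven and $m_i \in \mathbb Z/7\mathbb Z$.
As $4$ is prime to $7$, we can multiply this matrix by a power of $\zeta$ so that it fixes $F$.
For each $i$, some monomial $X_i^3X_j$ (possibly with $j=i$) occurs in $F$, since otherwise the $i$-th coordinate point is singular.
Then $m_j=-3m_i=4m_i$.

Thus the set $\{m_1, m_2, m_3\} \ne \{0\}$ is stable under multiplication by $4$.
Changing $\zeta$ and reordering the coordinates, we get $(m_1, m_2, m_3)=(1, 4, 2)$.
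The monomial $X^{4-j-k}Y^jZ^k$ is then invariant only if $3j+k=3$ or $10$.
This leaves $X^3Y$, $Y^3Z$ and $Z^3X$.
All three occur in $F$, by the above, and a scaling of the coordinates makes their coefficients equal to $1$.
\end{proof}

It remains to find enough involutions of $C_a$.
The one that is not obvious goes back to Klein \cite{klein}, and appears as a matrix in \cite[Section 6]{fmt}.
We exhibit it as an exchange of two variables.

\begin{proposition} \label{example}
If $a^2+3a+18=0$, then $C_a$ is smooth and has at least $21$ involutions.
\end{proposition}

\begin{proof}
Smoothness follows from Lemma \ref{smooth}.
The group $H$ generated by the permutations and sign changes of $X, Y, Z$ acts on $C_a$, and hence on the centers of its involutions.
The involutions $X \mapsto -X$ and $X \leftrightarrow Y$ have centers $(1:0:0)$ and $(1:-1:0)$, whose $H$-orbits have $3$ and $6$ points.

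Choose $\lambda$ with $\lambda^2=(6-a)/a$.
Then $\lambda^2 \ne 0, 1$, and $\lambda^4=2+a$ because
$$ a^2(2+a)-(6-a)^2=(a-2)(a^2+3a+18)=0. $$
The substitution $(X, Y, Z)=(\lambda W, U+V, U-V)$ therefore turns $F$ into
$$ (2+a)(U^4+V^4+W^4)+(12-2a)(U^2V^2+V^2W^2+W^2U^2). $$
So $U \leftrightarrow W$ is an involution of $C_a$.
Its center is $(X:Y:Z)=(-\lambda:1:1)$, whose $H$-orbit consists of $12$ further points.
\end{proof}

\begin{theorem} \label{quartic}
Every smooth plane quartic $C$ satisfies $\delta'[2] \le \delta'[\ge 2] \le 21$.
For either root $a$ of $a^2+3a+18=0$, the following are equivalent.
\begin{itemize}
\item[(1)] $\delta'[2]=21$.
\item[(2)] $\delta'[\ge 2]>15$.
\item[(3)] $C$ is projectively equivalent to the Klein quartic.
\item[(4)] $C$ is projectively equivalent to $C_a$.
\end{itemize}
\end{theorem}

\begin{proof}
The bound follows from Proposition \ref{gap}, and (1) clearly implies (2).
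Assume (2).
Then $N=21$, and the non-trivial stabilizers have orders $2$, $3$ and $7$.
A non-trivial group $G[P]$ fixes the points of $C \cap L_P$, so its order is not four.
This gives (1), and Proposition \ref{seven} gives (3).

By Proposition \ref{example}, the curve $C_a$ satisfies (2), and hence (3).
Therefore (3) implies (4), and (4) implies (2).
\end{proof}

\begin{remark}
The number $15$ in (2) cannot be lowered.
The Fermat quartic has $15$ involutions: three sign changes, and the twelve maps obtained from $(\eta Y:\eta^{-1}X:Z)$, $\eta^4=1$, by permuting the roles of the variables.
It has no others, since it has a group $G[P]$ of order four.
\end{remark}

\section{The number of quasi-Galois points for sextic curves}
Here $d=6$, and $\omega$ is a primitive cube root of unity.
Let $\Delta$ be the set of points $P \notin C$ with $|G[P]|=3$ or $6$, and let $\sigma_P \in G[P]$ have order three.
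Since $G[\tau(P)]=\tau G[P]\tau^{-1}$, every automorphism $\tau$ of $C$ preserves $\Delta$ and maps $L_P$ to $L_{\tau(P)}$.

We keep the flex count and the choice of coordinates of \cite[Section 4]{fmt}.
The case analysis and the matrix computations there are replaced by assertion (3) below.
A similar divisibility of polars is used for quartic surfaces in \cite{miura-taki}.

\begin{lemma} \label{order three}
\begin{itemize}
\item[(1)] $\delta'[3]+4\delta'[6] \le 12$.
\item[(2)] If $P, P' \in \Delta$ and $P' \in L_P$, then $P \in L_{P'}$.
\item[(3)] If $P=(p_1:p_2:p_3) \in \Delta$ and $L_P=\{\ell=0\}$, then $\ell^2$ divides the polar $D_PF:=p_1\partial_XF+p_2\partial_YF+p_3\partial_ZF$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $i_Q$ be the intersection multiplicity of $C$ with its tangent line at $Q$.
The flex formula \cite[Theorem 1.5.10]{namba} states that $\sum_{Q \in C}(i_Q-2)=3d(d-2)=72$.
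By Lemma \ref{standard}, the line $\overline{PQ}$ meets $C$ with multiplicity at least $|G[P]|$ at each of the six points $Q \in C \cap L_P$.
These sets of six points are disjoint for different $P \in \Delta$, because a cyclic stabilizer has at most one subgroup of order three.
This proves (1).

In (2), $\sigma_P$ fixes $P'$ and so preserves $L_{P'}$.
This line is not $L_P$, as it misses $P'$, and every other line preserved by $\sigma_P$ passes through $P$.

Assertion (3) is independent of the coordinates.
In those of Lemma \ref{standard}, it says that $X^2$ divides $\partial_XF$, which holds as $F \in K[X^3, Y, Z]$.
\end{proof}

\begin{theorem} \label{sextic}
Every smooth plane sextic satisfies $\delta'[3] \le 12$.
Up to projective equivalence, exactly one has $\delta'[3]=12$, namely
$$ X^6+Y^6+Z^6-10(X^3Y^3+Y^3Z^3+Z^3X^3)=0. $$
\end{theorem}

\begin{proof}
The bound follows from Lemma \ref{order three}(1).
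Suppose that $\delta'[3]=12$, so that $\delta'[6]=0$ and $|\Delta|=12$.
For $P \in \Delta$, the map $\sigma_P$ permutes the other eleven points, so at least two of them lie on $L_P$.
By Lemma \ref{order three}(2), we can choose coordinates in which $P_1=(1:0:0)$ and $P_2=(0:1:0)$ belong to $\Delta$, with $L_{P_1}=\{X=0\}$ and $L_{P_2}=\{Y=0\}$.
Then
$$ F=a_1X^6+a_2Y^6+a_3Z^6+b_1Y^3Z^3+b_2Z^3X^3+b_3X^3Y^3, $$
and $a_1a_2a_3 \ne 0$ by smoothness.
Thus $P_3=(0:0:1) \in \Delta$ and $L_{P_3}=\{Z=0\}$.

Let $P$ be a fourth point of $\Delta$.
Suppose that it lies on $XYZ=0$, say $P=(1:1:0)$ after permuting and scaling the coordinates.
By Lemma \ref{order three}(2), $L_P$ contains $P_3$ but neither $P_1$ nor $P_2$, so $\ell=\alpha X+\beta Y$ with $\alpha\beta \ne 0$.
Then $\ell^2$ divides the coefficient $3(b_2X^2+b_1Y^2)$ of $Z^3$ in $D_PF$.
This forces $b_1=b_2=0$ and $|G[P_3]|=6$, contrary to $\delta'[6]=0$.

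We may therefore scale so that $P=(1:1:1)$.
Then $\Delta$ consists of $P_1, P_2, P_3$ and the nine points $(\omega^i:\omega^j:1)$.
Each line $\overline{PP_k}$ contains three points of $\Delta \setminus \{P\}$.
As $\sigma_P$ moves $P_k$ by Lemma \ref{order three}(2), it permutes these three points cyclically.
So the two remaining points $(\omega:\omega^2:1)$ and $(\omega^2:\omega:1)$ lie on $L_P$, and $\ell=X+Y+Z$.
Putting $Z=0$ in Lemma \ref{order three}(3), we see that $(X+Y)^2$ divides
$$ 6a_1X^5+6a_2Y^5+3b_3X^2Y^2(X+Y). $$
Evaluating this form and its $X$-derivative at $(1, -1)$ gives $a_1=a_2$ and $b_3=-10a_1$.
The same argument on $X=0$ and $Y=0$ yields the stated equation.

Conversely, that curve is smooth by Lemma \ref{smooth}.
Put $T=(X+Y+Z)/3$ and $s_k=(X-T)^k+(Y-T)^k+(Z-T)^k$, which is a form in $X-Z$ and $Y-Z$.
As $s_1=0$, Newton's identities give $2s_4=s_2^2$ and $6s_5=5s_2s_3$.
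Hence
\begin{align*}
F&=6(X^6+Y^6+Z^6)-5(X^3+Y^3+Z^3)^2 \\
&=6(3T^6+15s_2T^4+20s_3T^3+15s_4T^2+6s_5T+s_6) \\
&\qquad -5(3T^3+3s_2T+s_3)^2 \\
&=-27T^6+90s_3T^3+6s_6-5s_3^2.
\end{align*}
This is invariant under $T \mapsto \omega T$ with $X-Z$ and $Y-Z$ fixed, so $(1:1:1) \in \Delta$.
Thus $\Delta$ contains the nine points $(\omega^i:\omega^j:1)$, as well as the three coordinate points.
We get $\delta'[3]+\delta'[6] \ge 12$, and Lemma \ref{order three}(1) gives $\delta'[3]=12$.
\end{proof}

\end{document}
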